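\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LN}{\bar{\mathbf{L}}^{(N)}}
\newcommand{\piN}{\boldsymbol{\pi}^{(N)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]
\newtheorem{example}[rmq]{Example}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{Slow and fast clusters: a short proof of gelation\\ in cluster coagulation processes}
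\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the criterion of Andreis, Iyer and Magnanini for stochastic gelation in Norris' cluster coagulation model. Clusters are called slow or fast according to their current rate of merging with clusters of similar mass. The slow ones carry little mass, and no part of the initial mass can stay in fast ones for long. Together these two facts bound the expected gelation time. The proof needs a weaker summability assumption than the original one, and for Marcus--Lushnikov processes it produces clusters of macroscopic mass. We also show that the independence of the bound from the gel mass, asserted in the original statement, fails in one endpoint case.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{Marcus--Lushnikov process}~\cite{Marcus68,Lushnikov78}, particles of masses $x$ and $y$ merge at a rate proportional to $\bar K(x,y)$. If $\bar K$ grows quickly enough, a positive fraction of the mass reaches very large particles in a time that stays bounded as the system grows. This is \emph{gelation}. Its deterministic counterpart is the loss of mass in the Smoluchowski equation; see~\cite{aldous99} for a survey.

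Jeon~\cite{jeon98} proved gelation for $\bar K(x,y)\geq (xy)^a$, $a>1/2$, and Rezakhanlou~\cite{rezakhanlou13} shortened his proof. Andreis, Iyer and Magnanini~\cite{AIM} extended the method to the \emph{cluster coagulation model} of Norris~\cite{norris00}, where clusters may also have a position, a shape, or other features. Their criterion involves only the interactions between clusters of comparable mass. These proofs introduce a stopping time for each dyadic mass scale, and estimate the generator between consecutive stopping times. In~\cite{AIM}, this estimate rests on a quadratic inequality for the numbers of clusters in the cells of a partition.

On the deterministic side, Escobedo, Mischler and Perthame~\cite{EMP02} proved gelation through integral estimates. Fournier~\cite{fournier25} refined their method into the shortest argument that we know for kernels of the kind considered in~\cite{AIM}. He tests the equation against the functions $x\wedge a$, integrates the resulting quadratic estimates over $a$ with a weight, and applies the Cauchy--Schwarz inequality. This lowers the exponent $3+\epsilon$ of~\cite{AIM} to $2+\epsilon$ for kernels such as $(x\wedge y)\log^{2+\epsilon}(e+x\wedge y)$. His theorem concerns the Smoluchowski equation, and does not treat finite systems, types, or kernels that vary with the size of the system.

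\subsection{Overview of the contribution}

This paper contains a direct proof of the main theorem of~\cite{AIM}.
\begin{enumerate}
\item Theorem~\ref{thm:main} gives~\cite[Theorem~2.2]{AIM} with an explicit constant and under a weaker assumption. One uniformity claim in the original statement needs a correction; see Remark~\ref{rem:comparison}.
\item Corollary~\ref{cor:classical} gives the exponent $2+\epsilon$ for the Marcus--Lushnikov process. It also yields clusters of mass proportional to the size $N$ of the system, where the corresponding results of~\cite{jeon98,rezakhanlou13,AIM} are stated for masses $N^b$, $b<1$.
\end{enumerate}

The idea is to compare the merging rate of each individual cluster with a threshold that depends on its dyadic scale. A cluster below the threshold has few neighbours, so such clusters have little mass in total. A cluster above the threshold soon leaves its scale, and never returns. Before gelation, a fixed part of the mass is therefore in clusters of the second kind, and this cannot last long. The threshold makes the whole argument linear: it uses no intermediate stopping times, no test functions and no quadratic inequality. The probabilistic input is the law of the minimum of independent exponential variables.

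Several ingredients come from earlier work. Dyadic scales are used in~\cite{jeon98}, and the partitions are those of~\cite{AIM}. The fact that mass crosses each scale only once underlies both approaches described above. The square-root summability in Corollary~\ref{cor:classical} is the analogue of the condition in~\cite{fournier25}. Following a tagged piece of mass is the viewpoint of~\cite{EW01,DFT02}, and Wagner~\cite{wagner05} proved explosion of the related mass flow model for homogeneous kernels. What we add is the division into slow and fast clusters. No result from these papers is used in the proofs.

The paper is organised as follows.
\begin{enumerate}
\item Sections~\ref{sec:model} and~\ref{sec:examples} describe the model and two examples.
\item Section~\ref{sec:results} states the results and compares them with those of~\cite{AIM}.
\item Section~\ref{sec:proofs} contains the proofs.
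\end{enumerate}

\subsection{The process and the definition of gelation}\label{sec:model}

Each cluster has a \emph{type} $x$ in a measurable space $E$, and a \emph{mass} $m(x)$, where $m:E\to(0,\infty)$ is measurable. For $N\in\N$, let $K_N(x,y,\dd z)$ be a kernel from $E\times E$ to $E$ that is symmetric in $(x,y)$ and satisfies
\[
\bar K_N(x,y):=K_N(x,y,E)<\infty,\qquad m(z)=m(x)+m(y)\quad\text{for $K_N(x,y,\cdot)$-a.a. }z.
\]
The $N$th process starts from finitely many clusters. Every unordered pair of distinct clusters, of types $x$ and $y$, carries an independent exponential clock of rate $\bar K_N(x,y)/N$. When a clock rings, its pair is replaced by one cluster whose type has law $K_N(x,y,\cdot)/\bar K_N(x,y)$. Each jump lowers the number of clusters by one, so there are only finitely many jumps.

Let $\LN_t$ be the measure that gives weight $1/N$ to the type of each cluster present at time $t$. This is the normalised process of~\cite{AIM}. The \emph{normalised mass} of a family of clusters is the sum of their masses divided by $N$. We write $\Prob_N$ for the law of the process, and $\E_{N,\piN}$ for the expectation given $\LN_0=\piN$. With $\langle g,\mu\rangle:=\int g\,\dd\mu$, set
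\[
M_N:=\big\langle m\ind_{m\geq1},\LN_0\big\rangle,\qquad
\tau_N(\ell,\delta):=\inf\big\{t\geq0:\big\langle m\ind_{m\geq\ell},\LN_t\big\rangle\geq\delta\big\}\quad(\ell,\delta>0).
\]

\begin{defn}[Stochastic and strong gelation, after~\cite{jeon98,AIM}]
\emph{Stochastic gelation} occurs if there are $\delta>0$, $t<\infty$ and a sequence $\ell_N\to\infty$ such that
\[
\limsup_{N\to\infty}\Prob_N\big(\tau_N(\ell_N,\delta)\leq t\big)>0.
\]
\emph{Strong gelation} occurs if one can take $\ell_N=\alpha N$ for some $\alpha>0$.
\end{defn}

\subsection{Examples}\label{sec:examples}

\begin{example}[Marcus--Lushnikov process]\label{ex:classical}
Take $E=(0,\infty)$, $m(x)=x$ and $K_N(x,y,\cdot)=\bar K(x,y)\delta_{x+y}$, with $\bar K$ independent of $N$.
\end{example}

\begin{example}[Local interactions]\label{ex:spatial}
Take $E=[0,1]^n\times(0,\infty)$ and $m(p,u)=u$. Suppose that, for some $r>0$ and $\gamma>1$, we have $\bar K_N((p,u),(q,v))\geq(u\wedge v)^\gamma$ whenever $|p-q|\leq r$. The rule that positions the new cluster is arbitrary.
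\end{example}

\section{Gelation in the cluster coagulation process}\label{sec:results}

\subsection{Main result: a criterion for stochastic gelation}

We say that a cluster has \emph{level} $j\in\N_0$ if its mass lies in $[2^j,2^{j+1})$.

\begin{assumption}\label{ass:kernel}
There are functions $\xi,\psi:\N\to\N$, with $\psi(N)\to\infty$, that have the following properties.
\begin{enumerate}
\item For $0\leq j\leq\log_2\psi(N)$, the set $m^{-1}([2^j,2^{j+1}))$ has a partition $\mathscr P_N^{(j)}$ into at most $\xi(N)$ cells, and each cell $P$ satisfies
\[
c'_N(P,j):=\inf_{x,y\in P}\bar K_N(x,y)>0.
\]
We put $\phi_N(j):=\sum_{P\in\mathscr P_N^{(j)}}1/c'_N(P,j)$.
\item There are positive numbers $(f_j)_{j\geq0}$ and $B$ such that $F:=\sum_{j\geq0}f_j^2<\infty$ and, for all large $N$,
\begin{equation}\label{eq:sum}
\sum_{0\leq j\leq\log_2\psi(N)}\frac{2^j\phi_N(j)}{f_j^2}\leq B.
\end{equation}
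\item We have $\xi(N)/N\to0$.
\end{enumerate}
\end{assumption}

\begin{rmq}
Assumption~2.1 of~\cite{AIM} requires $\sum_jf_j<\infty$ where we require $\sum_jf_j^2<\infty$, and so it implies Assumption~\ref{ass:kernel}. In Example~\ref{ex:spatial}, one can cut $[0,1]^n$ into a fixed number of cubes of diameter at most $r$ and take $f_j^2=2^{-(\gamma-1)j/2}$.
\end{rmq}

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass:kernel} holds, let $\eps>0$, and put
\[
\psi'(N):=\psi(N)\wedge\big\lceil\sqrt{N/\xi(N)}\,\big\rceil,\qquad\text{so that }\psi'(N)\to\infty.
\]
\begin{enumerate}
\item\label{item:det} Let $(\piN)_{N\in\N}$ be deterministic initial conditions with $M_N>\eps$ for all $N$. Then, for every $\delta\in(0,\eps)$,
\begin{equation}\label{eq:thm}
\limsup_{N\to\infty}\E_{N,\piN}\big[\tau_N(\psi'(N),\delta)\big]\leq C:=\frac{16BF\eps}{(\eps-\delta)^2}.
\end{equation}
If moreover $M_N\to\infty$, then $\E_{N,\piN}[\tau_N(\psi'(N),\delta)]\to0$.
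\item\label{item:random} If the initial conditions are random and
\begin{equation}\label{eq:random}
\limsup_{N\to\infty}\Prob_N(M_N>\eps)>0,
\end{equation}
then stochastic gelation occurs.
\end{enumerate}
\end{thm}

\begin{rmq}[Comparison with the original statement]\label{rem:comparison}
Theorem~2.2 of~\cite{AIM} has a further parameter $\rho_0\in(0,1]$. It assumes that a ratio of initial masses is at least $\rho_0$, takes $\delta\in(0,\rho_0\eps)$, and asserts a bound independent of $\piN$ and of $\delta$. As printed, the ratio is $M_N/M_N$, so that this hypothesis is automatic.
\begin{enumerate}
\item If $\rho_0<1$, the constant in~\eqref{eq:thm} is less than $16BF/((1-\rho_0)^2\eps)$ for all $\delta<\rho_0\eps$. This gives the original statement in full.
\item If $\rho_0=1$, we obtain all of it except the independence of the bound from $\delta$. That assertion is false, as Example~\ref{ex:delta} shows. The constant produced by the proof in~\cite{AIM} also depends on $\delta$, since $(f_j)$ is rescaled there to have sum $\rho_0-\delta/\eps$.
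\end{enumerate}
The hypotheses may have been intended to read $\langle m,\piN\rangle>\eps$ and $M_N\geq\rho_0\langle m,\piN\rangle$. In that case $M_N>\rho_0\eps$, and Theorem~\ref{thm:main} with $\rho_0\eps$ in place of $\eps$ covers every $\delta<\rho_0\eps$. Example~\ref{ex:delta} shows that the dependence on $\delta$ cannot be dropped under this reading either.
\end{rmq}

The next result strengthens~\cite[Corollary~2.3]{AIM}, which has the power $1/3$ in~\eqref{eq:classical} and concludes stochastic gelation.

\begin{cor}\label{cor:classical}
In the setting of Example~\ref{ex:classical}, suppose that $c'(j):=\inf\{\bar K(x,y):x,y\in[2^j,2^{j+1})\}$ is positive for all $j\geq0$, and that
\begin{equation}\label{eq:classical}
S:=\sum_{j\geq0}\Big(\frac{2^j}{c'(j)}\Big)^{1/2}<\infty.
\end{equation}
If~\eqref{eq:random} holds for some $\eps>0$, then strong gelation occurs. The conditions on the kernel hold in each of the following cases:
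\begin{enumerate}
\item $\inf_{u\in[1,2]}\bar K(1,u)>0$, and there is $\gamma>1$ with $\bar K(cx,cy)=c^\gamma\bar K(x,y)$ for all $c,x,y>0$;
\item there is $\epsilon>0$ with $\bar K(x,y)\geq1+(x\wedge y)\log^{2+\epsilon}(x\wedge y)$ for all $x,y\geq1$.
\end{enumerate}
\end{cor}

\section{Proofs of the main results}\label{sec:proofs}

Fix $N$ for which~\eqref{eq:sum} holds, and a deterministic initial condition $\piN$. We abbreviate $\E:=\E_{N,\piN}$, and write $\Prob$ for the corresponding probability. Fix also $\delta\in(0,M_N)$ and $\ell\in(0,\psi(N)]$ such that
\begin{equation}\label{eq:ell}
\frac{16\,\ell\,\xi(N)}{N}\leq d:=M_N-\delta,\qquad\text{and put}\quad\theta:=\frac{d}{8B}.
\end{equation}
Consider, at a given time, a cluster of level $j$, where $2^j<\ell$. Call it \emph{fast} if its total rate of merging with the other clusters of level $j$ is at least $\theta/f_j^2$, and \emph{slow} otherwise. Every cluster with mass in $[1,\ell)$ is thus either slow or fast.

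\begin{lemma}\label{lem:slow}
At all times, the normalised mass of the slow clusters is at most $d/2$.
\end{lemma}

\begin{proof}
Suppose that a cell $P\in\mathscr P_N^{(j)}$ contains $n$ clusters. Each of them merges with the others at total rate at least $(n-1)c'_N(P,j)/N$. If one of them is slow, it follows that
\[
n<1+\frac{N\theta}{f_j^2\,c'_N(P,j)}.
\]
So the right side bounds the number of slow clusters in $P$, and each of these has mass less than $2^{j+1}$. Summing over cells and levels, and using~\eqref{eq:sum} and~\eqref{eq:ell}, we find that their normalised mass is at most
\[
\sum_{j\geq0:\,2^j<\ell}2^{j+1}\Big(\frac{\xi(N)}{N}+\frac{\theta\,\phi_N(j)}{f_j^2}\Big)\leq\frac{4\,\ell\,\xi(N)}{N}+2\theta B\leq\frac d2.\qedhere
\]
\end{proof}

For an initial cluster $i$, let $X_i(t)$ be the cluster that contains it at time $t$. Let $T_i$ be the total time during which $X_i$ is fast.

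\begin{lemma}\label{lem:fast}
For every initial cluster $i$, we have $\E[T_i]\leq F/\theta$.
\end{lemma}

\begin{proof}
Fix $j$ with $2^j<\ell$. For $k\geq0$, let $A_k$ be the event that there are at least $k$ jumps and that, just after the $k$th (at time $0$ if $k=0$), $X_i$ is fast and has level $j$. On $A_k$, let $\Lambda_k\in(0,\infty)$ be the total jump rate of the system at that moment. Let $D_k\subseteq A_k$ be the event that, in addition, the next jump merges $X_i$ with another cluster of level $j$.

Given the past, on $A_k$, the next jump comes after a mean time $1/\Lambda_k$, and $D_k$ has probability at least $\theta/(f_j^2\Lambda_k)$. On $D_k$ the mass of $X_i$ becomes at least $2^{j+1}$, and it never decreases, so the events $D_k$ are disjoint. Hence the expected time during which $X_i$ is fast and has level $j$ equals
\[
\sum_{k\geq0}\E\Big[\frac{\ind_{A_k}}{\Lambda_k}\Big]\leq\frac{f_j^2}{\theta}\sum_{k\geq0}\Prob(D_k)\leq\frac{f_j^2}{\theta}.
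\]
Summing over $j$ gives the claim.
\end{proof}

\subsection{Proof of Item~\ref{item:det} of Theorem~\ref{thm:main}}

\begin{proof}
Let $I$ be the set of initial clusters of mass at least $1$, and let $w_i$ be the normalised mass of $i\in I$, so that $\sum_{i\in I}w_i=M_N$. At any time, each $X_i(t)$ with $i\in I$ is slow, is fast, or has mass at least $\ell$. For $t<\tau_N(\ell,\delta)$, the clusters of mass at least $\ell$ have normalised mass less than $\delta$. By Lemma~\ref{lem:slow}, for such $t$,
\[
\sum_{i\in I}w_i\ind\{X_i(t)\text{ is fast}\}\geq M_N-\delta-\frac d2=\frac d2.
\]
Integrating over $t\in[0,\tau_N(\ell,\delta))$ gives $\frac d2\,\tau_N(\ell,\delta)\leq\sum_{i\in I}w_iT_i$. By Lemma~\ref{lem:fast},
\begin{equation}\label{eq:main}
\E\big[\tau_N(\ell,\delta)\big]\leq\frac2d\cdot\frac{M_NF}{\theta}=\frac{16BFM_N}{(M_N-\delta)^2}.
\end{equation}

Now let $\delta\in(0,\eps)$ and take $\ell=\psi'(N)$. Since $\psi'(N)\xi(N)/N\to0$, there is $N_0$, independent of the initial conditions, such that~\eqref{eq:sum} and~\eqref{eq:ell} hold whenever $N\geq N_0$ and $M_N>\eps$. The right side of~\eqref{eq:main} is decreasing in $M_N\in(\delta,\infty)$. It is therefore at most $C$ when $M_N>\eps$, and it tends to $0$ as $M_N\to\infty$.
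\end{proof}

\subsection{Proof of Item~\ref{item:random} of Theorem~\ref{thm:main}}

\begin{proof}
Take $\delta=(\eps\wedge1)/2$. For $N\geq N_0$, we have just shown that the conditional expectation of $\tau_N(\psi'(N),\delta)$ given $\LN_0$ is at most $C$ on the event $\{M_N>\eps\}$. By Markov's inequality,
\[
\Prob_N\big(\tau_N(\psi'(N),\delta)\leq2C\big)\geq\tfrac12\,\Prob_N(M_N>\eps),
\]
and the result follows from~\eqref{eq:random}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:classical}}

\begin{proof}
Use one cell per level, with $\xi(N)=1$, $\psi(N)=N$ and $f_j^2=(2^j/c'(j))^{1/2}$. Then Assumption~\ref{ass:kernel} holds with $B=F=S$. Put $\delta=(\eps\wedge1)/2$ and $\alpha=\delta/16$. If $M_N>\eps$, then $\ell=\alpha N$ satisfies~\eqref{eq:ell}, and~\eqref{eq:main} gives
\[
\E\big[\tau_N(\alpha N,\delta)\big]\leq\frac{16S^2\eps}{(\eps-\delta)^2}.
\]
Markov's inequality, applied as above, yields strong gelation.

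In the first of the two cases, the identity $\bar K(x,y)=x^\gamma\bar K(1,y/x)$ for $x\leq y$ gives $c'(j)\geq2^{\gamma j}\inf_{u\in[1,2]}\bar K(1,u)$. In the second, $c'(j)\geq1+2^j(j\log2)^{2+\epsilon}$. Either bound implies~\eqref{eq:classical}.
\end{proof}

We end with the example announced in Remark~\ref{rem:comparison}.

\begin{example}[The bound must depend on $\delta$]\label{ex:delta}
In Example~\ref{ex:classical}, take $\bar K(x,y)=xy$ and start from $N+1$ clusters of mass $1$. The hypotheses of~\cite[Theorem~2.2]{AIM} hold with $\eps=\rho_0=1$, $\xi\equiv1$ and $f_j=2^{-j/4}$.

A given initial cluster has not merged by time $t$ with probability $e^{-t}$. For two given initial clusters, the probability that neither has merged is $e^{-(2-1/N)t}$. By Chebyshev's inequality, the normalised mass $Z_N(t)$ of the clusters of mass $1$ converges in probability to $e^{-t}$.

Let $\delta\in(0,1)$, and let $\ell_N\to\infty$ be arbitrary. Once $\ell_N>1$, the event $\{\tau_N(\ell_N,\delta)\leq t\}$ implies $Z_N(t)\leq1+1/N-\delta$. Its probability therefore tends to $0$ whenever $e^{-t}>1-\delta$. Consequently,
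\[
\liminf_{N\to\infty}\E_{N,\piN}\big[\tau_N(\ell_N,\delta)\big]\geq\log\frac1{1-\delta},
\]
which is unbounded as $\delta\uparrow1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{aldous99}
D.~J. Aldous.
Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists.
\emph{Bernoulli}, 5(1):3--48, 1999.

\bibitem{AIM}
L.~Andreis, T.~Iyer, and E.~Magnanini.
Gelation in cluster coagulation processes.
arXiv:2308.10232.

\bibitem{DFT02}
M.~Deaconu, N.~Fournier, and E.~Tanr\'e.
A pure jump Markov process associated with Smoluchowski's coagulation equation.
\emph{Ann. Probab.}, 30(4):1763--1796, 2002.

\bibitem{EW01}
A.~Eibeck and W.~Wagner.
Stochastic particle approximations for Smoluchowski's coagulation equation.
\emph{Ann. Appl. Probab.}, 11(4):1137--1165, 2001.

\bibitem{EMP02}
M.~Escobedo, S.~Mischler, and B.~Perthame.
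Gelation in coagulation and fragmentation models.
\emph{Comm. Math. Phys.}, 231(1):157--188, 2002.

\bibitem{fournier25}
N.~Fournier.
On gelation for the Smoluchowski coagulation equation.
\emph{C. R. Math.}, 363:583--591, 2025. arXiv:2501.03867.

\bibitem{jeon98}
I.~Jeon.
Existence of gelling solutions for coagulation-fragmentation equations.
\emph{Comm. Math. Phys.}, 194(3):541--567, 1998.

\bibitem{Lushnikov78}
A.~A. Lushnikov.
Coagulation in finite systems.
\emph{J. Colloid Interface Sci.}, 65(2):276--285, 1978.

\bibitem{Marcus68}
A.~H. Marcus.
Stochastic coalescence.
\emph{Technometrics}, 10(1):133--143, 1968.

\bibitem{norris00}
J.~R. Norris.
Cluster coagulation.
\emph{Comm. Math. Phys.}, 209(2):407--435, 2000.

\bibitem{rezakhanlou13}
F.~Rezakhanlou.
Gelation for Marcus--Lushnikov process.
\emph{Ann. Probab.}, 41(3B):1806--1830, 2013.

\bibitem{wagner05}
W.~Wagner.
Explosion phenomena in stochastic coagulation-fragmentation models.
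\emph{Ann. Appl. Probab.}, 15(3):2081--2112, 2005.

\end{thebibliography}
\end{document}
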